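\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On the factorization of quantum super Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantization of $\mathcal N=1$ super Teichm\"uller space is a unitary modular functor. For every spin structure, its Hilbert space is the direct integral of the Hilbert spaces obtained by cutting along any system of Neveu-Schwarz and Ramond curves, compatibly with mapping classes and with further cutting. This extends the theory to closed surfaces. The Ramond decorations become Clifford generators, which split off as a tensor factor.
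\end{abstract}

\maketitle

\section{Introduction: super Teichm\"uller space, quantization and factorization}

Superstring theory and superconformal field theory build a super Riemann surface by sewing pairs of pants along circles, each of Neveu-Schwarz (NS) or Ramond type. The coordinates on super Teichm\"uller space due to Bouschbacher \cite{Bo} and to Penner and Zeitlin \cite{PZ} are of another kind. They consist of a cross ratio $\chi$ on each edge of a trivalent fatgraph and an odd $\mu$-invariant at each vertex, and they need at least one puncture. Ip, Penner and Zeitlin \cite{IPZ} showed that at a Ramond cusp one linear combination of the $\mu$-invariants, the \emph{Ramond decoration}, must be removed in order to match the moduli of super Riemann surfaces.

The Poisson bracket is constant in these coordinates, so they can be quantized in the manner of Chekhov--Fock \cite{CF} and Kashaev \cite{Ka1}. Aghaei, Pawelkiewicz and Teschner \cite{APT} did so for punctured surfaces, and proved that the result does not depend on the fatgraph. The Hilbert space depends on a parameter $b>0$. It is expected to be the space of $\mathcal N=1$ super Virasoro conformal blocks of central charge $\frac32+3Q^2$, where $Q=b+b^{-1}$, and it is used in this way in three-dimensional supergravity \cite{Eb}. For this to be true, the fatgraph theory has to know about sewing.

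In the bosonic case this requirement is the modular functor conjecture, see \cite{FG}. Kashaev \cite{Ka2} diagonalized the Dehn twist, and Teschner \cite{Te} derived factorization from this. Schrader and Shapiro \cite{SS} proved an algebraic version in type $A_n$, and Baverez, Guillarmou, Kupiainen, Rhodes and Xie \cite{BGKRX} obtained a modular functor from Liouville theory. In the super case, there are explicit kernels for $U_q(osp(1|2))$ \cite{HPS} and for the torus \cite{CMRTZ}. We know of no general factorization theorem, and of no construction for closed surfaces.

We prove the following statement, whose precise form is Theorem \ref{main}. \emph{For every hyperbolic spin surface $F$, closed or punctured, and every system $\gamma$ of $k$ disjoint NS or Ramond curves, there is a unitary isomorphism}
\begin{equation}
\cH(F)\;\cong\;\int^\oplus_{\R_{>0}^k}\cH(F\setminus\gamma;P_1,\dots,P_k)\,dP,
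\end{equation}
\emph{which respects mapping classes and does not depend on the order of cutting.} The Dehn twists act as prescribed by the super Virasoro weights $\Delta=P^2/2+\mathrm{const}$. We use the term modular functor as in \cite{Te,FG}: only surfaces of negative Euler characteristic occur, and there is no vacuum. We do not prove that the vectors of $\cH(F)$ are conformal blocks.

The isomorphism is not defined by a formula in a special fatgraph. We regard the Dehn twist as a time evolution. Under it some cross ratios escape to $0$ or $\infty$, and the remaining ones become coordinates on the cut surface. The isomorphism is the wave operator of this scattering problem, and so it is natural by construction. What has to be computed is that there are no bound states.

Several ingredients are borrowed. Infinite twisting of a triangulation appears in \cite{GMN}, as does the double cover used below. The cutting of fatgraphs along curves is studied in \cite{ABC}. Wave operators are constructed by Cook's method \cite{RS}, and our eigenfunctions are super analogues of those of \cite{Ka2}.

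Section \ref{sec:coord} sets up the quantum theory. Section \ref{sec:scatter} constructs the wave operators, and Section \ref{sec:annulus} proves that they are onto. Ramond decorations are quantized in Section \ref{sec:dec}, and Section \ref{sec:fact} assembles the theorem.

\section{Quantum coordinates of super Teichm\"uller space}\label{sec:coord}

We describe the shear coordinate version of the quantization of \cite{APT}, in a form that also applies to a surface with some curves marked on it. The sign $\doteq$ denotes equality up to a constant phase.

\subsection{The super quantum dilogarithm}
Let $S_b$ be the double sine function \cite{Ru}. It satisfies $S_b(z+b^{\pm1})=2\sin(\pi b^{\pm1}z)S_b(z)$ and $S_b(z)S_b(Q-z)=1$, its poles lie at $-b\Z_{\ge0}-b^{-1}\Z_{\ge0}$, and $S_b(Q/2)=1$. For $\nu\in\Z$ put
\[
S_0(z)=S_b(\tfrac z2)S_b(\tfrac{z+Q}2),\qquad S_1(z)=S_b(\tfrac{z+b}2)S_b(\tfrac{z+b^{-1}}2),\qquad S_{\nu+2}=(-1)^\nu S_\nu .
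\]
These functions are real on $\R$, and $S_{-\nu}=(-1)^\nu S_\nu$. They are holomorphic for $\re z\ge0$, except that $S_\nu(z)\sim1/\pi z$ at $z=0$ for even $\nu$. The standard properties of $S_b$ give
\begin{align}
S_{\nu+1}(z+b^{\pm1})&=2\sin\tfrac\pi2(b^{\pm1}z+\nu)\;S_\nu(z),\label{shift}\\
S_\nu(z)&=e^{\mp\frac{\pi i}4\left((z-Q/2)^2+\nu(\nu-2)-\kappa\right)}\big(1+O(e^{-c|z|})\big),\qquad \im z\to\pm\infty.\label{asym}
\end{align}
Here $\kappa=\frac{b^2+b^{-2}}{12}-\frac12$, $c>0$, and \eqref{asym} is uniform in vertical strips. For $s=(-1)^\nu$ with $\nu\in\{0,1\}$, define
\begin{equation}\label{defE}
E(x,s)=e^{\frac{\pi i}4(x^2+\nu+\kappa)}S_\nu(Q/2+ix).
\end{equation}
Thus $E(x,1)$ and $E(x,-1)$ are the functions $e_{NS}$ and $e_R$ of \cite{APT}. They are unimodular on $\R$, have no zeros or poles for $|\im x|<Q/2$, and tend to $1$ exponentially as $\re x\to-\infty$. Moreover
\begin{align}
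\Gamma(x,s):=E(x,s)E(-x,s)&\doteq e^{\pi ix^2/2-\pi is/4},\label{inv}\\
E(x-ib^{\pm1}/2,-s)&=(1+is\,e^{\pi b^{\pm1}x})\,E(x+ib^{\pm1}/2,s).\label{diff}
\end{align}
In particular, multiplication by $E^{\pm1}$ preserves the Schwartz space. We quote the super pentagon identity. In \cite{APT} it is written as four identities for $e_R\pm e_{NS}$; compare also \cite{AK}.

\begin{Prop}\cite{APT}
Let $x_1,x_2$ be self-adjoint with $[x_1,x_2]=\frac1{\pi i}$ in the Weyl form. Let $s_1,s_2$ be anticommuting self-adjoint involutions which commute with $x_1,x_2$. Then
\begin{equation}\label{pent}
E(x_1,s_1)E(x_2,s_2)=E(x_2,s_2)\,E(x_1+x_2,-is_1s_2)\,E(x_1,s_1).
\end{equation}
\end{Prop}

\subsection{The Hilbert space of a spine}
Let $F$ be an oriented surface of finite type and negative Euler characteristic, with a real weight $P_A$ at each puncture $A$. Fix a spin structure, that is, a double cover of the bundle of tangent directions which is nontrivial on the fibres. A simple closed curve, or the puncture it encircles, is \emph{Ramond} if its tangent field lifts to a closed loop, and \emph{NS} otherwise. A \emph{spin diffeomorphism} is an orientation and weight preserving diffeomorphism together with a lift to the spin structure.

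A \emph{multicurve} $\gamma=\gamma_1\cup\dots\cup\gamma_k$ is a union of disjoint simple closed curves such that every component of $F\setminus\gamma$ has negative Euler characteristic. We allow $\gamma=\emptyset$ unless $F$ is closed. A \emph{spine} $\tau$ of $(F,\gamma)$ is the trivalent fatgraph dual to an ideal triangulation of $F\setminus\gamma$. Self-folded triangles are allowed.

We begin with the even variables. Cut two copies $F^\pm$ of $F$ along $\tau\cup\gamma$ and glue them crosswise. This gives a double cover $\Sigma_\tau\to F$ branched at the vertices. Let $V_\tau$ be the anti-invariant part of $H_1(\Sigma_\tau;\R)$, and let $\la u,v\ra$ be the intersection number $v\cdot u$. The preimage of an edge $e$, oriented as part of $\partial F^+$, is a cycle, and we denote its class by $e\in V_\tau$. The pairing $\la e,f\ra$ receives $+1$ each time $f$ follows $e$ counterclockwise at a vertex, and $-1$ each time $f$ precedes $e$.

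Let $\lambda_A$ be the sum of the edges around the face containing $A$. These classes are a basis of the radical of $V_\tau$. The two faces along $\gamma_j$ have the same sum $\lambda_j$, which is the difference of the two lifts of $\gamma_j$. If $\gamma=\emptyset$, the edges are a basis of $V_\tau$. In general every component of $F\setminus\gamma$ has connected preimage, so the Mayer--Vietoris sequence gives the following. The map $v\mapsto(\la v,\lambda_j\ra)_j$ sends $V_\tau$ onto $\R^k$. Its kernel is spanned by the edges, subject only to the equality of the two expressions for each $\lambda_j$.

Now come the odd variables. The three half-edges at a vertex have six lifts $\tilde h$ to the spin structure, arranged on a circle. To them we attach self-adjoint involutions $\xi(\tilde h)$, with opposite signs for consecutive lifts. So each vertex carries one involution up to sign. Involutions at different vertices anticommute. If an edge $e$ has distinct endpoints, take a lift $\tilde h$ at one end, transport it along $e$, and rotate it by $+\pi$. This gives a lift $\tilde h'$ at the other end. The self-adjoint involution
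\begin{equation}
s_e=i\,\xi(\tilde h)\xi(\tilde h')
\end{equation}
does not depend on the choice of the end or of $\tilde h$. It plays the role of the edge orientation of \cite{PZ}.

\begin{Def}
The space $\cH_\tau$ is the irreducible representation of the $\xi$'s together with self-adjoint operators $x_v$, linear in $v\in V_\tau$ and commuting with the $\xi$'s, such that in the Weyl form
\[
[x_u,x_v]=\frac{\la u,v\ra}{\pi i},\qquad x_{\lambda_A}=2P_A .
\]
We put $P_j=\frac12x_{\lambda_j}$.
\end{Def}

The number of vertices is even. By the Stone--von Neumann theorem, $\cH_\tau$ is therefore unique up to a unitary, which is itself unique up to a constant phase. The construction depends only on the isotopy class of $(\gamma,\tau)$, since the space of representatives of such a class is simply connected. The cross ratios are quantized by $\chi_e=e^{2\pi bx_e}$, and the $\mu$-invariants by multiples of the $\xi$'s. A cusp is a puncture of weight $0$.

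\subsection{Construction of the flip}
Let $\tau'$ be obtained by flipping an edge $e$ with distinct endpoints, inside a small disc as in Figure \ref{flip}. The four legs need not belong to different edges.

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick,scale=0.75]
\draw(-0.6,0)--node[above]{$e$}(0.6,0);
\draw(-1.3,1)node[left]{$h_1$}--(-0.6,0)--(-1.3,-1)node[left]{$h_2$};
\draw(1.3,1)node[right]{$h_4$}--(0.6,0)--(1.3,-1)node[right]{$h_3$};
\draw[->](2.9,0)--(4.1,0);
\draw(7,-0.5)--node[right]{$e'$}(7,0.5);
\draw(5.7,1)node[left]{$h_1'$}--(7,0.5)--(8.3,1)node[right]{$h_4'$};
\draw(5.7,-1)node[left]{$h_2'$}--(7,-0.5)--(8.3,-1)node[right]{$h_3'$};
\end{tikzpicture}
\caption{The flip from $\tau$ to $\tau'$}\label{flip}
\end{figure}

In the disc a spin lift is an angle modulo $4\pi$. Lift each leg by its outgoing angle in $(\pi/2,5\pi/2)$, and call the corresponding involutions $\xi_j$ and $\xi_j'$. Then
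\begin{equation}\label{signs}
\xi_2=-\xi_1,\quad\xi_4=-\xi_3,\quad s_e=i\xi_1\xi_3;\qquad
\xi_2'=-\xi_3',\quad\xi_4'=\xi_1',\quad s_{e'}=i\xi_1'\xi_3'.
\end{equation}
Up to isotopy, there is a unique diffeomorphism supported in the disc which carries $h_1',h_3'$ onto $h_1,h_3$. It transports spin lifts. It also lifts to a map $\Sigma_{\tau'}\to\Sigma_\tau$ which is the identity outside the disc. Hence it induces a unitary $M_-:\cH_{\tau'}\to\cH_\tau$.

Over the disc, any homology class can be represented by a combination of the five edges. On these, and on the odd variables, $M_-$ acts by
\begin{equation}\label{mono}
\begin{gathered}
e'\mapsto-e,\qquad s_{e'}\mapsto s_e,\\
h_j'\mapsto h_j,\quad\xi_j'\mapsto\xi_j\quad(j=1,3),\qquad
h_j'\mapsto h_j+e,\quad\xi_j'\mapsto is_e\xi_j\quad(j=2,4).
\end{gathered}
\end{equation}
The coefficients of $e$ are forced by the intersection numbers, and the rest follows from \eqref{signs}.

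Using the legs $h_2,h_4$ instead gives a unitary $M_+$. Conjugation by $\Gamma(x_e,s_e)$ sends $x_v$ to $x_v+\la e,v\ra x_e$ and $\xi_j$ to $-is_e\xi_j$. Therefore $M_+\doteq\Gamma(x_e,s_e)M_-$. The \emph{flip operator} is
\begin{equation}\label{K}
K_{\tau\tau'}=E(x_e,s_e)\,M_-\;\doteq\;E(-x_e,s_e)^{-1}M_+ .
\end{equation}

\begin{Rem}\label{classical}
Conjugation by $E(x_e,s_e)$ rotates $(\xi_1,\xi_3)$ through the angle $\vartheta(x_e)$, where $e^{i\vartheta(x)}=E(x,-1)/E(x,1)$. In the formal limit $b\to0$, equation \eqref{diff} becomes $\tan\vartheta=\sqrt\chi$. This is the odd Ptolemy transformation of \cite{PZ}.
\end{Rem}

\begin{Prop}\label{groupoid}
For any two spines of $(F,\gamma)$, the product $K_{\tau\tau'}$ of the flip operators along a path between them is independent of the path, up to a constant phase.
\end{Prop}

\begin{proof}
Any two spines are joined by flips, and all relations among flips follow from involutivity, commutativity and the pentagon \cite{Ha,Pe}. The reverse of the flip \eqref{K} has operator $E(x_{e'},s_{e'})M_+^{-1}=M_+^{-1}E(-x_e,s_e)$, which proves involutivity. Flips in disjoint discs clearly commute.

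For the pentagon, let the three vertices be $(e_1,f_1,f_2)$, $(e_1,e_2,f_3)$, $(e_2,f_4,f_5)$, each read counterclockwise. Apply \eqref{mono} along the two sides of the relation. On one side the flipped edges have classes $e_1,e_2$. On the other they have classes $e_2,\ e_1+e_2,\ e_1$. Both sides end with the same inner edges $-e_1,-e_2$ and the same legs
\[
f_1,\qquad f_2+e_1+e_2,\qquad f_3+e_1,\qquad f_4,\qquad f_5+e_2 .
\]

To follow the odd variables, put an auxiliary Clifford generator at the free end of each leg. Then all seven edges carry involutions, and $s_fs_{f'}=(-1)^{\la f,f'\ra}s_{f'}s_f$. Extend $s$ to the lattice $\Z^7$ by $s_{u+v}=(-i)^{\la u,v\ra}s_us_v$. Formula \eqref{mono} says that $M_-$ sends $s_v$ to $s_{M_-v}$. The involutions of the legs determine the $\xi$'s, so the two products of operators $M_-$ agree up to a phase. The remaining factors are the two sides of \eqref{pent}.
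\end{proof}

\begin{Def}
Identify the spaces $\cH_\tau$ by the operators $K_{\tau\tau'}$, which intertwine the $P_j$. Let $\cH(F,\gamma)$ be the spectral subspace on which all $P_j>0$.
\end{Def}

A spin diffeomorphism $\phi$ induces a unitary $\hat\phi:\cH(F,\gamma)\to\cH(F,\phi\gamma)$, defined up to a constant phase. For punctured $F$ we write $\cH(F)=\cH(F,\emptyset)$. For disconnected surfaces this is the graded tensor product over the components. The description of $V_\tau$ above shows that the $P_j$ have joint Lebesgue spectrum, and that the edge and vertex operators act irreducibly on each fibre. So
\begin{equation}\label{integral}
\cH(F,\gamma)\cong\int^\oplus_{\R^k_{>0}}\cH(F\setminus\gamma;P_1,\dots,P_k)\,dP,
\end{equation}
where both punctures arising from $\gamma_j$ have weight $P_j$. Flips and diffeomorphisms act on the fibres as they do, projectively, for $F\setminus\gamma$.

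Let $t_j$ be a Dehn twist supported in a thin annulus around $\gamma_j$. Then $t_j^2$ has a spin lift which is trivial outside the annulus. If $\gamma_j$ is Ramond, so does $t_j$. These lifts fix $\tau$ and the $\xi$'s. On $\Sigma_\tau$ the map $t_j$ twists both lifts of $\gamma_j$, so it acts by $v\mapsto v\mp\frac12\la v,\lambda_j\ra\lambda_j$. We choose once and for all the handedness which gives the upper sign. Then on $\cH_\tau$
\begin{equation}\label{twist}
\widehat{t_j^2}\doteq G_j:=e^{2\pi iP_j^2},\qquad\text{and}\qquad\hat t_j\doteq e^{\pi iP_j^2}\ \text{ if $\gamma_j$ is Ramond}.
\end{equation}
It remains to show that $\cH(F,\gamma)$ does not depend on $\gamma$.

\section{Dehn twists as scattering}\label{sec:scatter}

Let $\gamma\subset\gamma\cup\delta$ be multicurves, and let $\tau$ be a spine of $(F,\gamma)$. In this section $j$ runs over the components of $\delta$.

\subsection{Cutting a spine}
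Draw $\delta$ without backtracking in a ribbon neighbourhood $N$ of $\tau$, and let $w_e(\delta)$ be the number of its strands along $e$. It cuts the ribbon of $e$ into $w_e(\delta)+1$ strips. It cuts the disc of each vertex into strips and one central piece, in which we place the vertex. The cores of all these pieces form a spine $\tau_\delta$ of $(F,\gamma\cup\delta)$ with the same vertices as $\tau$. Its half-edges are parallel to those of $\tau$, so the two spines have the same odd variables.

The mod $2$ cycle $\tau+\tau_\delta+\delta$ runs an even number of times along each ribbon, so it bounds in $N$. Hence there is a unique isomorphism of covers $\Sigma_{\tau_\delta}\cong\Sigma_\tau$ which is the identity outside $N$. We use it to identify
\[
V_{\tau_\delta}=V_\tau,\qquad\cH_{\tau_\delta}=\cH_\tau .
\]
By uniqueness, cutting in two steps gives the same identification as cutting in one.

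Across a ribbon the lines of $\tau_\delta$ and $\delta$ alternate, so each line of $\tau_\delta$ is separated from the outside by an even number of lines. Its preimage is therefore oriented like that of the edge of $\tau$. Thus the class of an edge of $\tau_\delta$ is the sum of the edges of $\tau$ along which it runs. In particular $\lambda_j=\sum_ew_e(\delta_j)\,e$.

\begin{Lem}\label{cutflip}
Let $\tau'$ be the flip of $\tau$ at $e$. No two of the even integers $\la e,\lambda_j\ra$ have opposite signs.
\begin{itemize}
\item If all of them vanish, then $\tau'_\delta$ is a flip of $\tau_\delta$, and $K_{\tau_\delta\tau'_\delta}\doteq K_{\tau\tau'}$.
\item If one is negative (resp.\ positive), then $\tau'_\delta$ is isotopic to $\tau_\delta$, and $K_{\tau_\delta\tau'_\delta}\doteq M_-$ (resp.\ $M_+$).
\end{itemize}
\end{Lem}

\begin{proof}
We have $\la e,\lambda_j\ra=(w_{h_1}-w_{h_2}+w_{h_3}-w_{h_4})(\delta_j)$. In the disc, a strand joining adjacent legs contributes $0$, a strand from $h_1$ to $h_3$ contributes $2$, and a strand from $h_2$ to $h_4$ contributes $-2$. The last two kinds would cross, so they do not both occur.

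If neither occurs, both vertices lie in one complementary region of $\delta$ in the disc. There $\tau_\delta$ and $\tau'_\delta$ reproduce Figure \ref{flip}, with the same class $e$ and the same $s_e$. The diffeomorphism defining $M_-$ can be supported in this region. This proves the first case.

Suppose there are strands from $h_2$ to $h_4$. They separate the two vertices. In both $\tau_\delta$ and $\tau'_\delta$, the part inside the disc consists of the same arcs and of two tripods. One tripod has its legs along $h_1,h_2,h_4$, and the other along $h_3,h_2,h_4$. So the two spines are isotopic by an isotopy supported in the disc and fixing $\delta$. This isotopy matches the tripod legs parallel to $h_1',h_3'$ with those parallel to $h_1,h_3$, which is the property defining $M_-$. The remaining case is symmetric.
\end{proof}

Let $K$ be a product of flip operators and of spin diffeomorphisms preserving $\gamma$ and each $\delta_j$. Write each flip in the form \eqref{K} singled out by the lemma, and delete every factor $E(\pm x_e,s_e)^{\pm1}$ for which some $\la e,\lambda_j\ra\neq0$. Call the result $K^\delta$. By the lemma, $K^\delta$ is the corresponding operator for $(F,\gamma\cup\delta)$. In particular it intertwines the $P_j$.

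Let $\mathcal S_\epsilon$ be the space of Schwartz vectors of $\cH_\tau$ with spectral support in $\{P_j\ge\epsilon\text{ for all }j\}$. The union over $\epsilon>0$ is dense in the subspace $\cH^+$ on which all $P_j>0$.

\begin{Lem}\label{estimate}
For each $K$, $\epsilon>0$ and $r\geq1$, there is a Schwartz seminorm $\|\cdot\|_*$ such that
\[
\Big\|(K-K^\delta)\prod_jG_j^{n_j}\,\psi\Big\|\le(\min_jn_j)^{-r}\|\psi\|_*\qquad(\psi\in\mathcal S_\epsilon,\ n_j\ge1).
\]
\end{Lem}

\begin{proof}
The factors of $K^\delta$ intertwine the $G_j$ and are continuous on $\mathcal S_\epsilon$. By telescoping, it suffices to bound $(E(x_v,s)-1)\prod G_j^{n_j}\psi$, where the numbers $\la v,\lambda_j\ra$ are $\le0$ and not all zero.

Conjugation by $\prod G_j^{-n_j}$ turns $x_v$ into $x_v-TP_*$. Here $T=2\sum n_j|\la v,\lambda_j\ra|\ge\min n_j$, and $P_*$ is a convex combination of those $P_j$ for which $\la v,\lambda_j\ra<0$. We have $[P_*,x_v]=a/\pi i$ with $a\ge1$. Put $W=\exp(\pi ix_v^2/2aT)$. Then $x_v-TP_*=-TWP_*W^{-1}$, so the norm to be bounded is
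\[
\big\|(E(-TP_*,s)-1)\,W^{-1}\psi\big\|.
\]
Expand $W^{-1}$ by Taylor's formula, with remainder $O(T^{-r}\|x_v^{2r}\psi\|)$. Each term $x_v^{2l}\psi$ lies in $\mathcal S_\epsilon$. There $P_*\ge\epsilon$, so $E(-TP_*,s)-1$ is exponentially small in $T$.
\end{proof}

In particular $K^\delta$ is determined on $\cH^+$ by the operator $K$, as the strong limit of $G^{-n}KG^n$, where $G=\prod_jG_j$.

\subsection{The wave operator}
Let $D$ be the operator of $\prod_jt_j^2$ on $\cH_\tau$ in the theory of $(F,\gamma)$. By \eqref{twist} we have $D^\delta\doteq G$. Fix the phase of $D$ by requiring $D^\delta=G$.

\begin{Prop}\label{wave}
The strong limit
\begin{equation}\label{Omega}
\Omega=\lim_{n\to\infty}D^{-n}G^n
\end{equation}
exists on $\cH^+$, and $K\Omega=\Omega K^\delta$ for every $K$ as above. Hence $\Omega$ defines an isometry
\[
\Omega_{\gamma,\gamma\cup\delta}:\cH(F,\gamma\cup\delta)\longrightarrow\cH(F,\gamma),
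\]
which up to a constant phase is independent of $\tau$ and natural for spin diffeomorphisms. For multicurves $\gamma\subset\gamma'\subset\gamma''$,
\begin{equation}\label{trans}
\Omega_{\gamma,\gamma'}\,\Omega_{\gamma',\gamma''}\doteq\Omega_{\gamma,\gamma''}.
\end{equation}
\end{Prop}

\begin{proof}
For $\psi\in\mathcal S_\epsilon$, consecutive terms of $D^{-n}G^n\psi$ differ in norm by $\|(D-G)G^n\psi\|=O(n^{-2})$. So the limit exists. It commutes with the operators $P$ of the components of $\gamma$, because $D$ and $G$ do.

An operator $K$ intertwines the operators $D$ of its source and target up to a phase. Passing to $K^\delta$, which intertwines the operators $G$, shows that this phase is $1$. Therefore
\[
K\Omega\psi=\lim D^{-n}KG^n\psi=\lim D^{-n}G^nK^\delta\psi=\Omega K^\delta\psi .
\]
This gives independence of $\tau$, and naturality follows by transport of structure.

For \eqref{trans}, write $\gamma'=\gamma\cup\delta$ and $\gamma''=\gamma'\cup\delta'$. Let $D',G'$ be the twist operator of $\delta'$ in the theory of $(F,\gamma)$ and its Gaussian, with the phase of $D'$ fixed by $(D'^{\delta})^{\delta'}=G'$. Put $\Omega'=\lim(D'^\delta)^{-n}G'^n$ and $X=\Omega\Omega'$. The intertwining relations give $DD'X=XGG'$. Hence
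\[
\|X\psi-(DD')^{-n}(GG')^n\psi\|=\|(X-1)G^nG'^n\psi\| .
\]
It suffices to show that this tends to $0$ for Schwartz vectors $\psi$ on which all the $P$'s of $\delta\cup\delta'$ are $\ge\epsilon$. Indeed, convergence also forces $DD'$ to have the normalized phase.

Since $\Omega'$ commutes with $G$, we have $\|(\Omega'-1)G^nG'^n\psi\|=\|(\Omega'-1)G'^n\psi\|\to0$. Next,
\[
\|(\Omega-1)G^nG'^n\psi\|\le\sum_{l\ge n}a_{l,n},\qquad a_{l,n}=\|(D-G)G^lG'^n\psi\| .
\]
Lemma \ref{estimate} bounds $a_{l,n}$ in two ways. The Schwartz seminorms of $G'^n\psi$ grow polynomially in $n$, so $a_{l,n}\le Cn^Ll^{-2}$ for some $L$. Comparing both $D$ and $G=D^\delta$ with $D^{\delta\cup\delta'}$ gives $a_{l,n}\le C_rn^{-r}$ for all $r$ and all $l\ge n$. Split the sum at $l=n^{L+1}$ and take $r=L+2$. The sum is then $O(1/n)$.
\end{proof}

\section{The annulus and completeness}\label{sec:annulus}

We now prove that the isometries $\Omega$ are onto. The essential case is that of a single curve $\delta$ running along two edges $e,f$, where $f$ supplies the legs $h_2,h_4$ of $e$. Put $\rho=0$ if $\delta$ is NS, and $\rho=1$ if it is Ramond.

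The Ramond spin structure on an annulus is the translation invariant one, and for it $s_f=i\xi_2\xi_4=s_e$. So in general $s_f=(-1)^{1-\rho}s_e$. Set
\[
x=x_e,\qquad p=\tfrac12(x_e+x_f),\qquad s=s_e,\qquad\sigma=\xi_1 .
\]
Then $p$ is the operator $P$ of $\delta$, and $[p,x]=1/\pi i$, $\sigma s=-s\sigma$. These four operators act on a tensor factor $L^2(\R\times\Z/2)$ of $\cH_\tau$. We use on it the variables $(p,m)$, with $\sigma=(-1)^m$ and $x=\frac i\pi\partial_p$.

A flip at $e$ performs a Dehn twist along $\delta$. By \eqref{mono}, the edge which takes over the role of $e$ has class $f+2e$ and involution $s_f$. Flipping twice, we find
\begin{equation}
D=E(x,s)E(x+2p,s_f)\,G=U^2,\qquad U=E(x,s)U_0,\qquad U_0=e^{\pi ip^2}\sigma^{1-\rho},
\end{equation}
and $G=U_0^2$. Below, a function of $p$ with real poles stands for its boundary value from $\im p>0$.

\begin{Lem}\label{fourier}
The operator $E(x,s)^{\pm1}$ is convolution on $\R\times\Z/2$ with
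\[
k^\pm(p,m)=\tfrac12\,e^{\pm\frac{\pi i}4(z^2+Qz-m)}S_m(z),\qquad z=-ip,\quad m\in\{0,1\}.
\]
\end{Lem}

\begin{proof}
The kernel of $E(x,s)$ is $k(p,m)=\frac14\sum_ss^m\int e^{-\pi ipx}E(x,s)\,dx$. The integral converges for $\im p>0$ once the right tail of the contour is raised above height $\im p$. Shifting the contour and using \eqref{diff}, we get
\[
k(p+ib,m+1)=i^m\,e^{\pi ib(z+b)/2}\;2\sin\tfrac\pi2(bz+m)\;k(p,m),\qquad m\in\{0,1\},
\]
and the same with $b^{-1}$ in place of $b$. By \eqref{shift}, $k^+$ satisfies these equations too. So $k/k^+$ is invariant under $(z,m)\mapsto(z+b^{\pm1},m+1)$, and is constant if $b^2$ is irrational. The constant is $1$, since $k(p,0)$ and $k^+(p,0)$ are both asymptotic to $1/2\pi z$ at $z=0$. Rational $b^2$ follows by continuity, and $k^-$ is obtained by complex conjugation.
\end{proof}

For $P>0$ and $n\in\{0,1\}$, let $m_1,m_2\in\{0,1\}$ be the residues of $m+n$ and $m+n+\rho$ modulo $2$. Define
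\begin{equation}\label{Psi}
\Psi_{P,n}(p,m)=\tfrac12\,e^{\frac{\pi i}2(P^2-p^2)+\frac{\pi i}4(\rho-m_1-m_2)}\,
\frac{S_{m_1}(-i(p-P))\,S_{m_2}(-i(p+P))}{S_\rho(-2iP)} .
\end{equation}

\begin{Lem}\label{kernel}
For $f\in C_c^\infty(\R_{>0}\times\Z/2)$ we have $\Omega f=\sum_n\int\Psi_{P,n}\,f(P,n)\,dP$.
\end{Lem}

\begin{proof}
We first show that $\Psi_{P,n}$ is an eigenfunction of $U$. Write $E=E(x,s)$ and $\sigma'=(-1)^{n+\rho}\sigma$. For real $u$ put
\[
E_u=E(p+u,\sigma'),\qquad\check E_u=E(-p-u,\sigma'),\qquad\Gamma_u=E_u\check E_u .
\]
Conjugation by $\Gamma_u$ takes $(x,s)$ to $(x+p+u,-i\sigma's)$. So the pentagon \eqref{pent} reads $E\check E_uE^{-1}=E_u^{-1}E\,\Gamma_u$. Apply this to the delta function at $(P,n)$, and let $k^\pm_{P,n}$ be the translates of $k^\pm$ to that point. We obtain an identity of tempered distributions,
\begin{equation}\label{eigen0}
E\big(\check E_u\,k^-_{P,n}\big)=\Gamma_u(P,n)\,E_u^{-1}k^+_{P,n}.
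\end{equation}

For $-Q/2<\im u\le0$, the multipliers $\check E_u$ and $E_u^{-1}$ are smooth in $p$ with polynomially bounded derivatives, and they depend holomorphically on $u$. So \eqref{eigen0} holds in this strip. It persists in the limit $u\to P-iQ/2$, because the new pole is at $p=-P$, where $k^\pm_{P,n}$ is smooth. At this value of $u$, formula \eqref{defE} and Lemma \ref{fourier} give
\[
\Psi_{P,n}=E_u(P,n)\,E_u^{-1}k^+_{P,n},\qquad
\Gamma_u\frac{k^-_{P,n}}{k^+_{P,n}}=\mathrm{const}\cdot e^{\frac{\pi i}2\left((p+u)^2+(p-u)^2+m_1+m_2\right)} .
\]
The second function is a multiple of $U_0$, and its value at $(P,n)$ is $\Gamma_u(P,n)$. Therefore \eqref{eigen0} becomes
\[
U\Psi_{P,n}=U_0(P,n)\,\Psi_{P,n}.
\]

Let $\mathcal Wf$ denote the integral in the statement. We have shown that $U\mathcal Wf=\mathcal WU_0f$. It remains to prove that $\|(\mathcal W-1)G^lf\|\to0$ as $l\to\infty$, since then $\mathcal Wf=D^{-l}\mathcal WG^lf$ tends to $\Omega f$.

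By \eqref{asym}, $\Psi_{P,n}$ decays exponentially in $p$. For $P$ in the support of $f$ it is therefore the sum of a Hilbert--Schmidt kernel and two polar parts,
\[
\frac{i\,\delta_{m_1,0}}{2\pi(p-P+i0)}+\frac{i\,\delta_{m_2,0}\;c(P,n)}{2\pi(p+P+i0)},
\]
with $c$ smooth. The Hilbert--Schmidt part sends the weakly null sequence $G^lf$ to a sequence tending to $0$ in norm. The first polar part is the spectral projection onto $x<0$. The second is the same projection, applied after multiplying by $c$ and reflecting $p\mapsto-p$.

Now $G^{-l}xG^l=x-4lp$. As in Lemma \ref{estimate}, $G^l$ carries functions supported in $p>0$ to $x\to-\infty$, and those supported in $p<0$ to $x\to+\infty$. So the first polar part contributes $G^lf+o(1)$, and the second contributes $o(1)$.
\end{proof}

By \eqref{shift}, the normalizing factor in \eqref{Psi} produces the densities $\mu_\rho=|S_\rho(2iP)|^{-2}$ familiar from super Liouville theory:
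\begin{equation}\label{mu}
\mu_0=4\sinh(\pi bP)\sinh(\pi P/b),\qquad\mu_1=4\cosh(\pi bP)\cosh(\pi P/b).
\end{equation}

\begin{Lem}\label{parseval}
For $h\in C_c^\infty(\R\times\Z/2)$ we have $\|\Omega^*h\|=\|h\|$.
\end{Lem}

\begin{proof}
For a pair $\bz=(z,\nu)$ write $S(\bz)=S_\nu(z)$ and $\bz\cdot\bz'=zz'+\nu\nu'$. Put
\[
\bb=(b,1),\qquad\bb^\vee=(b^{-1},1),\qquad[\bz]=2\sin(\tfrac\pi2\bb\cdot\bz),\qquad[\bz]^\vee=2\sin(\tfrac\pi2\bb^\vee\cdot\bz).
\]
Then $S(\bz+\bb)=[\bz]S(\bz)$. For $\epsilon>0$ and $m,m',n\in\{0,1\}$ set
\[
\bz=(iP,\,n+\tfrac\rho2),\qquad\bu=(\epsilon-ip,\,m-\tfrac\rho2),\qquad\bv=(\epsilon+ip',\,\tfrac\rho2-m').
\]
Checking the four values of $(m,n)$ shows that
\[
e^{\frac{\pi i}4(\rho-m_1-m_2)}S_{m_1}S_{m_2}=\zeta\,S_{m+n}S_{m-n-\rho},
\]
where $\zeta=i^{n-m}$ for $\rho=0$ and $\zeta=-(-1)^{n-m}$ for $\rho=1$. So, up to unimodular factors depending only on $(p,m)$ or only on $(P,n)$, the function $\Psi_{P,n}(p,m)$ is the limit as $\epsilon\to0$ of $\frac12\mu_\rho^{1/2}S(\bu+\bz)S(\bu-\bz)$. We absorb the factors of the first kind into $h$.

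By \eqref{mu}, $\mu_\rho=-(-1)^\rho[2\bz][2\bz]^\vee$. Using also $S_{-\nu}=(-1)^\nu S_\nu$, we see that $\sum_n\int_0^\Lambda|\Omega^*h|^2dP$ is the limit as $\epsilon\to0$ of the Hermitian form in $h$ with kernel
\[
\mathcal K(p,m;p',m')=-\frac18\sum_{n\in\Z/2}\int_{-\Lambda}^\Lambda[2\bz][2\bz]^\vee\,S(\bu+\bz)S(\bu-\bz)S(\bv+\bz)S(\bv-\bz)\,dP .
\]
Here the symmetry $\bz\mapsto-\bz$ was used to extend the range of integration.

The integrand telescopes. Put
\[
R(\bz)=[2\bz]^\vee\,S(\bu+\bz)S(\bv+\bz)S(\bu+\bb-\bz)S(\bv+\bb-\bz).
\]
The factor $[2\bz]^\vee$ is invariant under $\bz\mapsto\bz+\bb$, and
\[
[\bu+\bz][\bv+\bz]-[\bu-\bz][\bv-\bz]=[\bu+\bv][2\bz].
\]
So the integrand equals $(R(\bz+\bb)-R(\bz))/[\bu+\bv]$. The function $R$ is $2$-periodic in $n$, is holomorphic for $0\le\re z\le b$, and satisfies $R(\bb-\bz)=-R(\bz)$. Cauchy's theorem on the rectangle with corners $\pm i\Lambda$ and $b\pm i\Lambda$ gives
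\begin{equation}\label{CD}
\mathcal K=\frac i{4[\bu+\bv]}\sum_{n\in\Z/2}\int_0^bR(t+i\Lambda,\,n+\tfrac\rho2)\,dt .
\end{equation}

On this segment, \eqref{asym} and $\bb\cdot\bb^\vee=2$ yield
\[
R(\bz)=-i\,e^{-\frac{\pi i}2(\bu+\bv)\cdot(2\bz-\bb)}\big(1+O(e^{-c\Lambda})\big).
\]
Write $\bu+\bv=(w,m-m')$, so that $w=2\epsilon+i(p'-p)$. For $m\ne m'$ the leading terms cancel in the sum over $n$. For $m=m'$ they contribute to \eqref{CD} exactly
\[
\frac{e^{\pi\Lambda w}}{2\pi w}=\frac12\int_{-\infty}^\Lambda e^{\pi wy}\,dy .
\]
This tends to $\delta(p-p')$ as $\epsilon\to0$ and then $\Lambda\to\infty$.

The error in $R$ is holomorphic and exponentially small for $p,p'$ in a thin complex neighbourhood of the support of $h$. So it is exponentially small in $C^1$. The factor $1/[\bu+\bv]$ has at worst a simple pole at $w=0$, so it defines a distribution of order at most one, uniformly in $\epsilon$. Hence the error does not contribute in the limit.
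\end{proof}

\begin{Prop}\label{onto}
All the isometries $\Omega_{\gamma,\gamma'}$ are unitary.
\end{Prop}

\begin{proof}
By \eqref{trans} we may assume that $\gamma'=\gamma\cup\delta$, with $\delta$ a single curve in a component $F'$ of $F\setminus\gamma$.

Suppose first that each side of $\delta$ can be joined to a puncture of $F'$ by an arc in $F'\setminus\delta$. The two arcs may be taken disjoint. Then $\delta$ is the core of an annulus with one ideal vertex on each boundary circle. Divide this annulus into two triangles and extend to a triangulation. In the dual spine $\delta$ runs along two edges $e,f$ as above. Lemma \ref{parseval} gives $\Omega\Omega^*=1$.

Otherwise $\delta$ cuts off from $F'$ a subsurface of positive genus without punctures. Take a nonseparating curve $\delta'$ in this subsurface. The first case applies to $\delta'$ in $F'$, and then to $\delta$ in $F'\setminus\delta'$. So $\Omega_{\gamma,\gamma\cup\delta\cup\delta'}$ is onto. By \eqref{trans} it factors through $\Omega_{\gamma,\gamma\cup\delta}$, which is therefore onto as well.
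\end{proof}

\begin{Rem}
For a single curve $\delta$, put $\hat P=\Omega P\Omega^*$. From \eqref{Omega} and Proposition \ref{onto} we get the strong limit
\[
D^{-n}e^{itx_e/n}D^n\longrightarrow e^{2it\la e,\lambda\ra\hat P}.
\]
Classically, the shear coordinates grow under repeated twisting at a rate given by the length of $\delta$. In this sense $4\pi b\hat P$ is the quantum geodesic length.
\end{Rem}

\section{Cusps and decorations}\label{sec:dec}

Let $A$ be a Ramond puncture with $P_A=0$. Every component of $F\setminus\gamma$ has an even number of Ramond punctures. So there is an arc $\alpha$ from $A$ to another puncture of $F\setminus\gamma$. Take a triangulation in which $\alpha$ is the only arc at $A$. In the dual spine the face of $A$ is a loop at a single vertex $t$. The constraint of \cite{IPZ} then says that the $\mu$-invariant of $t$ vanishes.

\begin{Def}
The \emph{quantum Ramond decoration} $\eta_A$ is the involution $\pm\xi$ carried by the vertex $t$.
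\end{Def}

\begin{Lem}\label{eta}
Up to sign, the operator $\eta_A$ on $\cH(F,\gamma)$ does not depend on the choices.
\end{Lem}

\begin{proof}
Triangulations with the same $\alpha$ are joined by flips at edges not incident to $t$, and these fix the involution of $t$.

Any two choices $\alpha,\alpha'$ are joined by a chain of arcs in which neighbours are disjoint. Indeed, follow $\alpha$ from $A$ to the intersection point nearest to the far end of $\alpha'$, and continue along $\alpha'$. The new arc can be pushed off $\alpha$, and it meets $\alpha'$ fewer times than $\alpha$ does.

So let $\alpha,\alpha'$ be disjoint and not isotopic. Take a triangulation in which they are the only arcs at $A$. The face of $A$ is bounded by their dual edges $e,f$, and we may assume that $f$ supplies the legs $h_1,h_4$ of $e$. The planar spin structure would give $s_f=-i\xi_1\xi_4=s_e$. Since $A$ is Ramond of weight $0$, we have instead
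\[
(x_f,s_f)=(-x,-s),\qquad\text{where }(x,s)=(x_e,s_e).
\]
Flipping $e$ or $f$ turns the face into a loop. By \eqref{mono} and \eqref{K}, the two resulting decorations are, up to sign,
\begin{equation}\label{bigon}
\frac{E(x,s)}{E(x,-s)}\,\xi_1\qquad\text{and}\qquad
\frac{E(-x,-s)}{E(-x,s)}\,\xi_3=\frac{E(x,s)}{E(x,-s)}\,is\,\xi_3 ,
\end{equation}
where we used \eqref{inv}. They agree up to sign, because $is\xi_3=-\xi_1$.
\end{proof}

In the notation of Remark \ref{classical}, the first operator in \eqref{bigon} is $\xi_1\cos\vartheta-\xi_3\sin\vartheta$. It is the normalized quantum form of the linear constraint of \cite{IPZ} for a face with two corners.

\begin{Lem}\label{etacut}
The operators $\Omega_{\gamma,\gamma'}$ intertwine the decorations. Decorations at different cusps anticommute.
\end{Lem}

\begin{proof}
Use a spine $\tau$ in which the face of $A$ is a loop at $t$. By Lemma \ref{eta}, conjugation by $D$ preserves $\eta_A$ up to sign. So $\eta_A$ commutes with $D^2$ and with $G$, and hence with $\Omega$.

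No strand of $\delta$ cuts off the corner of $A$ at $t$, since the innermost such strand would close up around $A$. Therefore the face of $A$ is also a loop at $t$ in $\tau_\delta$. So the two decorations are the same operator, which proves the first claim.

For the second claim, let $A,B$ be two Ramond cusps. If they are the only punctures of their component, it has positive genus, and by the first claim we may cut it along a nonseparating curve. We can therefore choose disjoint arcs from $A$ and from $B$ to punctures other than $A,B$. In a spine adapted to both arcs, $\eta_A$ and $\eta_B$ sit at different vertices.
\end{proof}

\section{Factorization}\label{sec:fact}

We can now state and prove the theorem announced in the introduction.

\begin{Thm}\label{main}
Let $b>0$. Let $F$ be a connected spin surface of genus $g$ with $n_{NS}$ Neveu-Schwarz and $n_R$ Ramond punctures of arbitrary real weights, where $2g-2+n_{NS}+n_R>0$. Closed surfaces are allowed. There is a Hilbert space $\cH(F)$ with a projective unitary representation of the spin mapping class group, which for punctured $F$ is the quantum super Teichm\"uller space of Section \ref{sec:coord}. For every multicurve $\gamma=\gamma_1\cup\dots\cup\gamma_k$ there is a unitary
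\[
\Omega_\gamma:\ \cH(F,\gamma)\cong\int^\oplus_{\R^k_{>0}}\cH(F\setminus\gamma;P_1,\dots,P_k)\,dP\ \longrightarrow\ \cH(F),
\]
canonical on $\cH(F,\gamma)$ up to a constant phase, with the following properties.
\begin{itemize}
\item[(i)] For every spin mapping class $\phi$ we have $\hat\phi\,\Omega_\gamma\doteq\Omega_{\phi\gamma}\,\hat\phi$.
\item[(ii)] For $\gamma\subset\gamma'$ we have $\Omega_{\gamma'}\doteq\Omega_\gamma\,\Omega_{\gamma,\gamma'}$. On almost every fibre, $\Omega_{\gamma,\gamma'}$ is the operator $\Omega_{\gamma'\setminus\gamma}$ of the surface $F\setminus\gamma$.
\item[(iii)] Up to constant phases, the squared Dehn twist along $\gamma_j$ acts by $e^{2\pi iP_j^2}$. If $\gamma_j$ is Ramond, the twist itself acts by $e^{\pi iP_j^2}$.
\item[(iv)] The Ramond punctures of weight $0$ carry anticommuting odd self-adjoint involutions $\eta_A$, canonical up to sign. They are intertwined by every $\Omega_\gamma$, and are permuted up to sign by mapping classes.
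\end{itemize}
\end{Thm}

\begin{proof}
For punctured $F$ put $\Omega_\gamma=\Omega_{\emptyset,\gamma}$. Propositions \ref{wave} and \ref{onto} give unitarity, (i), and the identity in (ii).

For closed $F$, the multicurves are the simplices of the curve complex. By \eqref{trans} and Proposition \ref{onto}, the projective spaces of the $\cH(F,\gamma)$ form a local system on this complex, equivariant under spin mapping classes. The curve complex is simply connected for $g\ge2$ \cite{Ha}. So the local system is trivial, and all the $\cH(F,\gamma)$ are identified up to constant phases. We take $\cH(F)$ to be any one of them, and $\Omega_\gamma$ to be these identifications. Then (i) defines the representation, and the identity in (ii) holds by construction.

In both cases, the operators $D$ and $G$ which define $\Omega_{\gamma,\gamma'}$ act on the fibres of \eqref{integral} as the normalized operators $D$ and $G$ of $F\setminus\gamma$. So the limit \eqref{Omega} can be taken fibrewise, which completes (ii). Statement (iii) follows from (i) and \eqref{twist}. Statement (iv) follows from Lemmas \ref{eta} and \ref{etacut}.
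\end{proof}

A spine of a pair of pants has two vertices, and its even variables are central, so its Hilbert space is $\C^{1|1}$. Every pants decomposition therefore gives
\begin{equation}
\cH(F)\cong L^2\big(\R_{>0}^{3g-3+n_{NS}+n_R}\big)\otimes(\C^{1|1})^{\otimes(2g-2+n_{NS}+n_R)} .
\end{equation}
By (ii), a change of the decomposition inside a four-holed sphere or a one-holed torus acts fibrewise by the operator of that subsurface. These fusion and modular operators are unitary. Being of the form $\Omega_\gamma^{-1}\Omega_{\gamma'}$, they satisfy every relation among changes of pants decomposition up to a constant phase, in all NS and Ramond sectors.

Finally, suppose that all Ramond punctures are cusps. By (iv), the operators supercommuting with all $\eta_A$ form a type I factor, which is preserved by mapping classes and by cutting. Removing the decorations means passing to its irreducible module, that is, splitting off a Clifford module of dimension $2^{n_R/2}$. Over each point of the length spectrum there remains a space of dimension
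\[
2^{\,2g-2+n_{NS}+n_R/2}.
\]
This is the quantization of exactly $4g-4+2n_{NS}+n_R$ real odd variables, the odd dimension obtained in \cite{IPZ}.

\begin{thebibliography}{99}

\bibitem{APT} N. Aghaei, M. Pawelkiewicz, J. Teschner, \emph{Quantisation of super Teichm\"uller theory}, Comm. Math. Phys. 353 (2017).

\bibitem{ABC} J.E. Andersen, G. Borot, S. Charbonnier, A. Giacchetto, D. Lewa\'nski, C. Wheeler, \emph{On the Kontsevich geometry of the combinatorial Teichm\"uller space}, arXiv:2010.11806.

\bibitem{AK} J.E. Andersen, R. Kashaev, \emph{Complex quantum Chern--Simons}, arXiv:1409.1208.

\bibitem{BGKRX} G. Baverez, C. Guillarmou, A. Kupiainen, R. Rhodes, Y. Xie, \emph{Virasoro conformal blocks and modular functor from Liouville CFT}, arXiv:2610.03540.

\bibitem{Bo} F. Bouschbacher, \emph{Shear coordinates on the super Teichm\"uller space}, PhD thesis, Universit\'e de Strasbourg, 2013.

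\bibitem{CF} L. Chekhov, V. Fock, \emph{A quantum Teichm\"uller space}, Theoret. and Math. Phys. 120 (1999).

\bibitem{CMRTZ} S. Collier, B. M\"uhlmann, M. Rangamani, I. Tsiares, J. Zheng, \emph{Super Liouville theory on the torus: bootstrap and the super Virasoro minimal string}, arXiv:2610.01909.

\bibitem{Eb} L. Eberhardt, \emph{The super Virasoro minimal string from 3d supergravity}, arXiv:2604.26038.

\bibitem{FG} V. Fock, A. Goncharov, \emph{The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. 175 (2009).

\bibitem{GMN} D. Gaiotto, G. Moore, A. Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. 234 (2013).

\bibitem{HPS} L. Hadasz, M. Pawelkiewicz, V. Schomerus, \emph{Self-dual continuous series of representations for $U_q(sl(2))$ and $U_q(osp(1|2))$}, JHEP 10 (2014).

\bibitem{Ha} J. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986).

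\bibitem{IPZ} I.C.H. Ip, R.C. Penner, A.M. Zeitlin, \emph{On Ramond decorations}, arXiv preprint, September 2017.

\bibitem{Ka1} R. Kashaev, \emph{Quantization of Teichm\"uller spaces and the quantum dilogarithm}, Lett. Math. Phys. 43 (1998).

\bibitem{Ka2} R. Kashaev, \emph{The quantum dilogarithm and Dehn twists in quantum Teichm\"uller theory}, in: Integrable Structures of Exactly Solvable Two-Dimensional Models of Quantum Field Theory, Kluwer, 2001.

\bibitem{Pe} R.C. Penner, \emph{Decorated Teichm\"uller Theory}, European Mathematical Society, 2012.

\bibitem{PZ} R.C. Penner, A.M. Zeitlin, \emph{Decorated super-Teichm\"uller space}, J. Differential Geom. 111 (2019).

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.

\bibitem{Ru} S.N.M. Ruijsenaars, \emph{First order analytic difference equations and integrable quantum systems}, J. Math. Phys. 38 (1997).

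\bibitem{SS} G. Schrader, A. Shapiro, \emph{The algebraic modular functor conjecture in type $A_n$ quantum Teichm\"uller theory}, arXiv:2509.03820.

\bibitem{Te} J. Teschner, \emph{An analog of a modular functor from quantized Teichm\"uller theory}, in: Handbook of Teichm\"uller Theory, Vol. I, European Mathematical Society, 2007.

\end{thebibliography}

\end{document}
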